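# A short proof of a corrected majorant theorem for the fermionic effective action

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Kroschinsky, Marchetti and Salmhofer bounds the fermionic effective action, uniformly in the number of generators, by the solution of a system of integral equations. We show that this theorem is false as stated: for every interaction of degree at least four and every nontrivial flow, the system has no finite nonnegative solution. We then prove the bound, with the same hypotheses and norms, for a corrected Hamilton–Jacobi majorant. The proof uses neither tree expansions nor determinant estimates. For quartic interactions it recovers the original existence condition, with an explicit constant.

## 1. Introduction

Polchinski's equation [Pol] describes how the effective action of a field theory changes as its covariance is switched on. Brydges and Kennedy [BK] found that, for bounded bosonic interactions, its solution is dominated by that of a Hamilton–Jacobi equation in two variables. Brydges and Wright [BW] proposed the same for fermions, but their argument had a gap. The obstruction, discussed in [SW], is that a step of length $\delta$ shifts the norm parameter by an amount of order $\sqrt\delta$, and such shifts cannot be summed.

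Kroschinsky, Marchetti and Salmhofer [KMS] set out to remove this obstruction by using parity, so that only the square of the shift occurs. Their main result, [KMS, Theorem 5.1], states that the resulting system of integral equations is solvable for short times, and that its solution bounds the effective action uniformly in the number of generators.

Our aim is a simple proof of such a bound, but **the statement has to be corrected first**. Theorem 4.1 below shows that the system has no finite nonnegative solution unless the interaction is quadratic or the flow is trivial. Theorem 4.2 changes the equation that defines the majorant and keeps all the other assertions. The new majorant exists for short times, is continuous and increasing, is independent of the number of generators, and dominates every norm coefficient. In the cases where the original theorem is true, the new majorant also solves the original system.

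Uniform bounds on the fermionic effective action are not new in themselves. They follow from ring expansions [FKT] and tree expansions [SW, DR, Gr]. Most recently, Obernolte and Salmhofer [ObS] obtained them by iterating Polchinski's equation and counting binary trees and their leaf trees.

The work closest to ours is that of Duch [Du], who solves Polchinski's equation for the Gross–Neveu model by a fixed point argument. The idea of measuring the action in an operator norm adapted to the scale decomposition of the free field is his. It builds on the conditional expectations of De Vecchi, Fresta and Gubinelli [DFG] and on the operator fields of Osterwalder and Schrader [OS].

The simplification here is to collect these operator norms in one generating polynomial, similar to the Taylor seminorms of [BS], and to apply it to the gradient of the action. The gradient satisfies a Burgers equation, which the polynomial turns term by term into the scalar inviscid Burgers equation. No trees or index sets have to be counted, and no Banach space of flows has to be set up. The argument needs only the canonical anticommutation relations, the Leibniz rule and induction.

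Section 2 fixes the notation and derives the flow equation, and Section 3 introduces the norms. The two theorems are stated and proved in Section 4, apart from an elementary scalar lemma proved in Appendix A. Section 5 treats quartic and quadratic interactions.

## 2. Grassmann Algebras and Polchinski's Equation

### 2.1. Gaussian convolutions

Let $\mathcal G$ be the complex Grassmann algebra with generators $\psi_1,\dots,\psi_{2n}$, and let $\partial_j$ be the left derivative with respect to $\psi_j$. For $J=\{j_1<\dots<j_p\}$ put $\Psi_J=\psi_{j_1}\cdots\psi_{j_p}$ and $\partial_J=\partial_{j_p}\cdots\partial_{j_1}$. Every $g\in\mathcal G$ has the expansion
$$g=\sum_J\zeta_J(g)\,\Psi_J,\qquad \zeta_J(g)=\zeta_\emptyset(\partial_Jg).$$

For a skew-symmetric matrix $A$ set
$$\Delta_A=\sum_{i,j}A_{ij}\,\partial_j\partial_i,\qquad \mu_A*g=e^{\frac12\Delta_A}g .$$
This convolution is invertible, preserves parity and commutes with derivatives. The commutator of $\frac12\Delta_A$ with multiplication by $\psi_k$ is $\sum_jA_{kj}\partial_j$, so
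$$\mu_A*(\psi_kg)=\psi_k\,(\mu_A*g)+\sum_jA_{kj}\;\mu_A*\partial_jg. \tag{2.1}$$
The constant term of (2.1) is the row expansion of the Pfaffian, so $\mu_A$ is the usual Gaussian integral with covariance $A$. Reversing the order of the derivatives in $\Delta_A$ would replace $A$ by $-A$, which affects none of our hypotheses.

### 2.2. The effective action and its gradient

Let $f\in\mathcal G$ be even and without constant term. If $Z=\zeta_\emptyset(\mu_A*e^{-f})\neq0$, the *effective action* $f_A$ is the unique even element without constant term such that
$$\mu_A*e^{-f}=Z\,e^{-f_A}.$$
That $Z\ne0$ will be part of our conclusion. We therefore begin with the formal power series in $\lambda$
$$W(s)=-\log\big(\mu_{sA}*e^{-\lambda f}\big)=\sum_{p\ge1}\lambda^pW_p(s),\qquad 0\le s\le1 .$$
Each $W_p(s)$ is even and is a polynomial in $s$, and $W(0)=\lambda f$. The heat equation for $e^{-W}$ gives Polchinski's equation
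$$\dot W=\tfrac12\Delta_AW+\tfrac12\sum_{i,j}A_{ij}\,(\partial_iW)(\partial_jW).$$
Put $U_k=\partial_kW$ and apply $\partial_k$. Since $A$ is skew-symmetric and $\partial_kU_i=-\partial_iU_k$, we obtain
$$\dot U_k=\tfrac12\Delta_AU_k-\sum_{i,j}A_{ij}\,(\partial_iU_k)\,U_j .$$
For the coefficients $U_{k,p}=\partial_kW_p$, variation of constants yields $U_{k,1}(s)=\mu_{sA}*\partial_kf$ and, for $p\ge2$,
$$U_{k,p}(s)=-\int_0^s dr\;\mu_{(s-r)A}*\sum_{q=1}^{p-1}\sum_{i,j}A_{ij}\,\big(\partial_iU_{k,q}(r)\big)\,U_{j,p-q}(r). \tag{2.2}$$

## 3. Norms and Bounds for Gaussian Convolutions

The results are stated in the norms of [KMS]:
$$\|A\|=\max_i\sum_j|A_{ij}|,\qquad |g|_m=\frac1{2m}\max_i\sum_{J\ni i,\ |J|=2m}|\zeta_J(g)|,\qquad \|g\|_z=\sum_{m\ge1}|g|_m\,z^{2m}.$$

**Definition 3.1.** A number $\sigma\ge0$ is a *Gram bound* for the skew-symmetric matrix $A$ if there are vectors $v_i,\tilde v_i$ in a Hilbert space $\mathcal K$ with
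$$A_{ij}=\langle v_i,\tilde v_j\rangle,\qquad \|v_i\|^2+\|\tilde v_i\|^2\le\sigma^2\qquad\text{for all } i,j.$$

The covariances of [BW, KMS] have this property, with the same constant as in those papers.

**Lemma 3.1.** *Let $A=\begin{pmatrix}0&C\\-C&0\end{pmatrix}$, where $C=C^+-C^-$ is symmetric and $C^\pm$ are positive semidefinite. If $\sigma^2\ge4\max_{\pm,i}C^\pm_{ii}$, then $\sigma$ is a Gram bound for $A$.*

*Proof.* Write $C^\pm_{ij}=\langle b_i^\pm,b_j^\pm\rangle$, and put $b_i=(b_i^+,b_i^-)$ and $\tilde b_i=(b_i^+,-b_i^-)$. Then $C_{ij}=\langle b_i,\tilde b_j\rangle$ and $\|b_i\|^2=\|\tilde b_i\|^2\le\sigma^2/2$. For $1\le i\le n$ take
$$v_i=(b_i,0),\quad v_{n+i}=(0,b_i),\quad \tilde v_i=(0,-\tilde b_i),\quad \tilde v_{n+i}=(\tilde b_i,0).\qquad\square$$

The next lemma provides seminorms in which a convolution costs nothing, so that $\sigma$ enters only once, at $s=0$. It is the part of the construction in [DFG, Du] that we need, and we prove it in full.

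**Lemma 3.2.** *Let $\sigma$ be a Gram bound for $A$. There are submultiplicative seminorms $N_s$ on $\mathcal G$, $0\le s\le1$, such that $N_s(1)=1$ and*
$$N_0(\psi_i)\le\sigma,\qquad N_1(g)=|\zeta_\emptyset(g)|,\qquad N_s(\mu_{(s-r)A}*g)\le N_r(g)\quad\text{for } r\le s.$$

*Proof.* Let $\mathcal F_s$ be the antisymmetric Fock space over $L^2([s,1];\mathcal K)$. Then $\mathcal F_s\subset\mathcal F_r$ for $r\le s$, and $\mathcal F_1=\mathbb C$. The annihilation and creation operators on $\mathcal F_0$ satisfy $\{a(y),a(y')\}=0$ and $\{a(y),a^*(y')\}=\langle y,y'\rangle$. Define
$$X_i^s=a(1_{[s,1]}v_i)+a^*(1_{[s,1]}\tilde v_i).$$
These operators and their adjoints preserve $\mathcal F_s$, and
$$\{X_i^s,X_j^s\}=(1-s)(A_{ij}+A_{ji})=0 .$$
Hence the substitution $g\mapsto g(X^s)$ is an algebra homomorphism. Let $N_s(g)$ be the operator norm of $g(X^s)$ on $\mathcal F_s$. This is a submultiplicative seminorm with $N_s(1)=1$. The first two displayed properties follow from $\{(X_i^0)^*,X_i^0\}=\|v_i\|^2+\|\tilde v_i\|^2$ and from $X_i^1=0$.

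For the third, let $\Pi$ be the orthogonal projection onto $\mathcal F_s$. It suffices to show that
$$\Pi\,g(X^r)\,\Phi=(\mu_{(s-r)A}*g)(X^s)\,\Phi\qquad\text{for all }\Phi\in\mathcal F_s. \tag{3.1}$$
Write $X_k^r=X_k^s+a^*(\tilde y)+a(y)$, where $y=1_{[r,s]}v_k$ and $\tilde y=1_{[r,s]}\tilde v_k$. The operator $X_k^s$ commutes with $\Pi$. Both $a(\tilde y)$ and $a(y)$ vanish on $\mathcal F_s$, so $\Pi a^*(\tilde y)=0$ and $a(y)\Phi=0$. Moving $a(y)$ to the right by means of $\{a(y),X_j^r\}=(s-r)A_{kj}$ therefore gives
$$\Pi\,(\psi_kg)(X^r)\,\Phi=X_k^s\,\Pi\,g(X^r)\,\Phi+(s-r)\sum_jA_{kj}\,\Pi\,(\partial_jg)(X^r)\,\Phi .$$
By (2.1), the right side of (3.1) obeys the same recursion. The two sides agree for $g=1$, so (3.1) follows by induction on the degree. $\square$

**Definition 3.2.** For $g\in\mathcal G$ and $0\le s\le 1$, let $[g]_s$ be the polynomial
$$[g]_s=\sum_JN_s(\partial_Jg)\,z^{|J|}.$$
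We write $\preceq$ for coefficientwise inequality between polynomials in $z$.

Each coefficient of $[g]_s$ is a seminorm in $g$. At the endpoints,
$$[\psi_i]_0\preceq z+\sigma,\qquad [g]_1=\sum_J|\zeta_J(g)|\,z^{|J|}. \tag{3.2}$$
For $g$ even or odd, $h\in\mathcal G$ and $r\le s$, we have the three rules
$$[\mu_{(s-r)A}*g]_s\preceq[g]_r,\qquad [gh]_s\preceq[g]_s\,[h]_s,\qquad \sum_i[\partial_ig]_s=\frac{d}{dz}[g]_s. \tag{3.3}$$
The first holds because convolution commutes with $\partial_J$. The second follows from submultiplicativity and the Leibniz rule $\partial_J(gh)=\sum_{K\subset J}\pm(\partial_Kg)(\partial_{J\setminus K}h)$. The third holds because each term $N_s(\partial_Kg)z^{|K|-1}$ occurs on the left once for every $i\in K$.

## 4. The Majorant Method

We adopt the setting of [KMS]. For $t\in[0,T]$, the covariance $A(t)$ has the form in Lemma 3.1. The matrices $C^\pm(t)$ are continuously differentiable, vanish at $t=0$, and have positive semidefinite derivatives. Put
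$$\sigma_{(s,t)}^2=\int_s^t4\max_{\pm,i}\dot C^\pm_{ii}(r)\,dr,\qquad \tau(t)=\int_0^t\|\dot A(s)\|\,ds. \tag{4.1}$$
As in [KMS], these functions and the polynomial
$$F^{(0)}(z)=\|f\|_z=\sum_{m\ge1}F_m^{(0)}z^{2m}$$
are taken to be independent of $n$. The quantities to be bounded are $F_k(t)=|f_{A(t)}|_k$ for $k\ge1$. We omit the index $k=0$, since $F_0=0$ by normalization.

### 4.1. The original majorant equation

The system considered in [KMS] is
$$\phi_k(t)=\sum_{m\ge k}F^{(0)}_m\binom{2m}{2k}\sigma_{(0,t)}^{2(m-k)}+\frac12\int_0^tds\,\|\dot A(s)\|\sum_{\substack{l,m\ge1\\ l+m\ge k+1}}\phi_l(s)\,\phi_m(s)\,\Gamma_{l,m}(\sigma_{(s,t)}), \tag{4.2}$$
where
$$\Gamma_{l,m}(\xi)=4lm\;\xi^{2(l+m-1-k)}\sum_{\substack{k',k''\text{ odd}\\ k'+k''=2k}}\binom{2l-1}{k'}\binom{2m-1}{k''}.$$
Theorem 5.1 of [KMS] asserts that, for some $t_0>0$, this system has a continuous increasing solution on $[0,t_0]$ with $0\le F_k(t)\le\phi_k(t)$.

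**Theorem 4.1.** *Suppose that $F^{(0)}$ has degree at least four and that $\dot A$ does not vanish identically on $[0,t_0]$, where $t_0>0$. Then (4.2) has no solution consisting of measurable functions $\phi_k:[0,t_0]\to[0,\infty)$.*

For example, take $n\ge2$, $C^+(t)=2tI$, $C^-(t)=tI$ and $f=4\alpha\,\psi_1\psi_2\psi_{n+1}\psi_{n+2}$, so that $F^{(0)}=\alpha z^4$. There is no such solution for any $\alpha>0$ and any $t_0>0$.

*Proof.* Suppose that $\phi$ is such a solution. At a point where $\dot A\ne0$, one of the matrices $\dot C^\pm$ is nonzero and hence has a positive diagonal entry. By continuity, both integrands in (4.1) are bounded away from zero on some closed subinterval of $[0,t_0]$ of positive length. Let $[a,b]$ be its right half. Then $\sigma_{(0,a)}>0$, so for $k=2$ the first sum in (4.2) is bounded away from zero on $[a,b]$. Thus there is $c>0$ with
$$\|\dot A(s)\|\ge c,\qquad \sigma_{(s,t)}^2\ge c\,(t-s),\qquad \phi_2(s)\ge c\qquad(a\le s\le t\le b).$$

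All terms in (4.2) are nonnegative. For $k\ge2$ and a fixed $l\ge k-1$, keep only the term with $m=2$ and $k''=3$. For $t\in[a,b]$ this gives
$$\phi_k(t)\ge4c^2\,l\binom{2l-1}{2k-3}\int_a^t\big(c(t-s)\big)^{l-k+1}\phi_l(s)\,ds. \tag{4.3}$$

First take $l=k-1$. Induction starting from $\phi_2\ge c$ gives
$$\phi_{N+2}(t)\ge c\,(4c^2)^N(t-a)^N\qquad(N\ge0). \tag{4.4}$$

Next take $l=k+1$. Since $\binom{2k+1}{4}\ge k^4/6$ for $k\ge2$,
$$\phi_k(t)\ge c^4k^5\int_a^t\frac{(t-s)^2}{2}\,\phi_{k+1}(s)\,ds. \tag{4.5}$$
The integral in (4.5) maps $(s-a)^j/j!$ to $(t-a)^{j+3}/(j+3)!$. Start from (4.4) and apply (4.5) for $k=N+1,N,\dots,2$. Using $(4N)!\le4^{4N}(N!)^4$, we find
$$\phi_2(b)\ \ge\ c\,(4c^6)^N\,\big((N+1)!\big)^5\,\frac{N!}{(4N)!}\,(b-a)^{4N}\ \ge\ c\left(\frac{c^6(b-a)^4}{64}\right)^{N}(N!)^2 .$$
The right side tends to infinity with $N$, which contradicts $\phi_2(b)<\infty$. $\square$

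**Remark 4.1.** Let $M_\sigma h(z)=\frac12[h(z+\sigma)+h(z-\sigma)]$. The existence argument in [KMS] solves an auxiliary Hamilton–Jacobi equation for a function $\psi(s,t,z)$ with initial value $M_{\sigma_{(0,t)}}F^{(0)}$, and then sets $\phi(t,z)=\psi(t,t,z)$. The return to (4.2) uses the identity $\partial_z\psi(s,t,\cdot)=\partial_zM_{\sigma_{(s,t)}}\phi(s,\cdot)$. The auxiliary equation does not imply this identity: $M_\sigma$ does not commute with the nonlinear flow, and $M_aM_b\neq M_{\sqrt{a^2+b^2}}$ for $a,b>0$.

### 4.2. The corrected majorant

The remedy is to solve the Hamilton–Jacobi equation first and to apply $M_\sigma$ once, at the end. Let $P$ denote the derivative of $F^{(0)}$.

**Theorem 4.2.** *Fix $0<z_0<w$, and let $t_0>0$ satisfy*
$$z_0+\sigma_{(0,t_0)}+\tau(t_0)\,P(w)\le w, \tag{4.6}$$
*as every sufficiently small $t_0$ does. Then the following hold on $[0,t_0]$.*

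*(a) The system*
$$\chi_k(t)=F_k^{(0)}+\frac12\int_0^tds\,\|\dot A(s)\|\sum_{\substack{l,m\ge1\\ l+m=k+1}}4lm\,\chi_l(s)\,\chi_m(s) \tag{4.7}$$
*has a continuous nonnegative solution.*

*(b) The functions*
$$\phi_k(t)=\sum_{m\ge k}\chi_m(t)\binom{2m}{2k}\sigma_{(0,t)}^{2(m-k)} \tag{4.8}$$
*are finite, continuous and nondecreasing, and $\sum_{k\ge1}2k\,\phi_k(t)\,z_0^{2k-1}\le P(w)$.*

*(c) The effective action $f_{A(t)}$ exists, and for all $k\ge1$*
$$0\le F_k(t)\le\phi_k(t).$$

*Neither $t_0$ nor the functions $\phi_k$ depend on $n$.*

System (4.7) is (4.2) with $\sigma$ set to zero. It says that $\chi(t,z)=\sum_k\chi_k(t)z^{2k}$ solves
$$\partial_t\chi=\tfrac12\|\dot A(t)\|\,(\partial_z\chi)^2,\qquad \chi(0,z)=F^{(0)}(z).$$
The system is triangular, so its solution is unique. The $\phi_k$ are the Taylor coefficients of $M_{\sigma_{(0,t)}}\chi(t,\cdot)$.

We construct the derivative of $\chi$ by means of the following lemma, which is proved in Appendix A.

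**Lemma 4.1.** *There are polynomials $u_p(\tau,x)$, $p\ge1$, odd in $x$ and with nonnegative coefficients, such that $u_1=P(x)$ and*
$$\partial_\tau u_p=\sum_{q=1}^{p-1}(\partial_xu_q)\,u_{p-q},\qquad u_p(0,x)=0\qquad(p\ge2). \tag{4.9}$$
*If $x,\tau,w\ge0$ and $x+\tau P(w)\le w$, then $\sum_pu_p(\tau,x)\le P(w)$.*

The main step is the comparison of (2.2) with (4.9).

**Proposition 4.1.** *Let $\sigma$ be a Gram bound for $A$, and let $\tau\ge\|A\|$. Then for all $1\le k\le 2n$, $p\ge1$ and $s\in[0,1]$,*
$$[U_{k,p}(s)]_s\preceq u_p(s\tau,z+\sigma).$$

*Proof.* We use induction on $p$. By (3.2) and (3.3),
$$[U_{k,1}(s)]_s\preceq[\partial_kf]_0\preceq\sum_{J\ni k}|\zeta_J(f)|\,(z+\sigma)^{|J|-1}\preceq P(z+\sigma).$$
For $p\ge2$, apply $[\,\cdot\,]_s$ to the integrand of (2.2). The first two rules in (3.3) bound it by the left side below. The induction hypothesis and the third rule then give
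$$
\begin{aligned}
\sum_{q=1}^{p-1}\sum_{i,j}|A_{ij}|\,[\partial_iU_{k,q}(r)]_r\,[U_{j,p-q}(r)]_r
&\preceq\tau\sum_{q=1}^{p-1}\Big(\frac d{dz}[U_{k,q}(r)]_r\Big)\,u_{p-q}(r\tau,z+\sigma)\\
&\preceq\tau\sum_{q=1}^{p-1}\big((\partial_xu_q)\,u_{p-q}\big)(r\tau,z+\sigma).
\end{aligned}
$$
By (4.9), the last expression equals $\frac d{dr}u_p(r\tau,z+\sigma)$. Integration over $r\in[0,s]$ completes the induction. $\square$

*Proof of Theorem 4.2.* Define $\chi_m(t)\in[0,\infty]$ by collecting powers of $x$ in
$$\sum_{p\ge1}u_p(\tau(t),x)=\sum_{m\ge1}2m\,\chi_m(t)\,x^{2m-1},$$
and define $\phi_k$ by (4.8). All terms are nonnegative, so sums may be rearranged freely. Since $2m\binom{2m-1}{2k-1}=2k\binom{2m}{2k}$,
$$2k\,\phi_k(t)=\text{the coefficient of }z^{2k-1}\text{ in }\sum_{p\ge1}u_p\big(\tau(t),z+\sigma_{(0,t)}\big). \tag{4.10}$$

Lemma 4.1, with $x=z_0+\sigma_{(0,t)}$, now gives the inequality in (b). In particular $\chi_k\le\phi_k<\infty$. Both functions are series of nonnegative, continuous, nondecreasing functions of $t$. These series converge at $t_0$, hence uniformly on $[0,t_0]$. This proves (b) and the continuity of $\chi_k$.

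The right side of the differential equation in (4.9) equals $\frac12\partial_x\sum_qu_qu_{p-q}$. Integrate along $\tau=\tau(s)$, sum over $p$, and compare coefficients of $x^{2k-1}$. This gives (4.7) and proves (a).

For (c), fix $t\le t_0$ and let $A=A(t)$. Then $\|A\|\le\tau(t)$, and $\sigma_{(0,t)}$ is a Gram bound for $A$ by Lemma 3.1. Proposition 4.1 at $s=1$, together with (3.2) and (4.10), gives
$$\sum_{p\ge1}\ \sum_{J\ni i,\ |J|=2k}\big|\zeta_J(W_p(1))\big|\le2k\,\phi_k(t)\qquad\text{for all } i \text{ and all } k\ge1. \tag{4.11}$$
Let $\widehat W$ be the series $W(1)$ with its field-independent part removed. By (4.11), it converges absolutely at $\lambda=1$. As formal series,
$$\mu_A*e^{-\lambda f}=Z(\lambda)\,e^{-\widehat W},\qquad Z(\lambda)=\zeta_\emptyset(\mu_A*e^{-\lambda f}).$$
The left side and $Z(\lambda)$ are polynomials in $\lambda$, and $e^{-\widehat W}$ is a polynomial in $\widehat W$ by nilpotency. The identity therefore holds at $\lambda=1$. There its left side is nonzero, because convolution is invertible. Hence $Z(1)\ne0$ and $f_A=\widehat W|_{\lambda=1}$, and (4.11) gives $F_k(t)\le\phi_k(t)$. $\square$

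**Remark 4.2.** Two cases escape Theorem 4.1. If $F^{(0)}=\alpha z^2$, then $\chi_k=0$ for $k\ge2$ and $\phi=\chi$. If $\dot A=0$ on $[0,t_0]$, then $\chi_k=F_k^{(0)}$. In both cases (4.8) solves (4.2). Thus Theorem 4.2 proves the statement of [KMS] in every case in which it is true.

**Remark 4.3.** Part (c) used only that $\|f\|_z\preceq F^{(0)}(z)$, that $\|A(t)\|\le\tau(t)$, and that $\sigma_{(0,t)}$ is a Gram bound for $A(t)$. So $n$-independent upper bounds suffice, and the block form of $A$ is not needed. The theorem also holds when $F^{(0)}$ is an even power series with nonnegative coefficients and radius of convergence larger than $w$. To see this, apply it to the truncations of $F^{(0)}$ of degree at least $2n$. The coefficients of the $u_p$ increase with the truncation, and the bound in (b) is uniform, so monotone convergence applies.

## 5. Application to Quartic and Quadratic Interactions

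Let $F^{(0)}(z)=\alpha z^4$. With $t_0=t$, $z_0=z>0$ and $w=\frac32(z+\sigma_{(0,t)})$, condition (4.6) becomes
$$27\,\alpha\,\tau(t)\,(z+\sigma_{(0,t)})^2\le1. \tag{5.1}$$
Under this condition, Theorem 4.2 gives $\frac d{dz}\|f_{A(t)}\|_z\le\frac{27}2\alpha(z+\sigma_{(0,t)})^3$. Since (5.1) persists when $z$ decreases, we may integrate:
$$\|f_{A(t)}\|_z\le\frac{27}8\,\alpha\,\Big[(z+\sigma_{(0,t)})^4-\sigma_{(0,t)}^4\Big].$$
Some $z>0$ satisfies (5.1) exactly when
$$12\,\alpha\,\tau(t)\,\sigma_{(0,t)}^2<\frac49 .$$
This is the existence condition at the end of Section 5 of [KMS], with the value $4/9$ for the small constant $\eta$ left unspecified there.

For quadratic interactions the theorem is sharp. Take $n=1$, $C^+(t)=t$, $C^-(t)=0$ and $f=2\alpha\psi_1\psi_2$ with $\alpha>0$. Then
$$\mu_{A(t)}*e^{-f}=1-2\alpha t-2\alpha\psi_1\psi_2,$$
so that $F_1(t)=\alpha/(1-2\alpha t)=\phi_1(t)$ for $2\alpha t<1$. Condition (4.6) can be met exactly when $2\alpha t_0<1$, and at $2\alpha t=1$ the effective action ceases to exist.

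## 6. Conclusion

In (4.2), a Gram estimate is applied anew at every step of the iteration. Theorem 4.1 shows that parity alone does not make these repeated losses summable. The seminorms of Lemma 3.2 avoid them: the Gram bound enters once, through the initial condition, and the remaining flow is controlled by the Hamilton–Jacobi equation familiar from the bosonic case.

Two matters are not settled here. We have not decided whether the auxiliary function $\psi(t,t,z)$ of Remark 4.1 is itself a majorant. Nor have we reproved the multiscale estimates for the projected flow in Section 6 of [KMS], whose derivation relies on the existence argument discussed in that remark.

## Appendix A. Characteristics and the Proof of Lemma 4.1

As in [BK] and [KMS, Appendix B], we use characteristics, but only for formal power series. Consider the equation and the iteration
$$u=\lambda P(x+\tau u),\qquad u^{[0]}=0,\quad u^{[N+1]}=\lambda P(x+\tau u^{[N]}).$$
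The polynomial $P$ is odd and has nonnegative coefficients. Hence each $u^{[N]}$ is a polynomial in $\lambda,\tau,x$ that is odd in $x$ and has nonnegative coefficients. By induction, $u^{[N+1]}-u^{[N]}$ is divisible by $\lambda^{N+1}$. The iterates therefore define a formal solution $u=\sum_{p\ge1}\lambda^pu_p(\tau,x)$, which agrees with $u^{[N]}$ through order $\lambda^N$. It has $u_1=P(x)$, and $u=\lambda P(x)$ at $\tau=0$.

Put $Q=\lambda P'(x+\tau u)$. Differentiating the equation for $u$ gives
$$(1-\tau Q)\,\partial_\tau u=Qu,\qquad (1-\tau Q)\,\partial_xu=Q .$$
Since $1-\tau Q$ is invertible as a formal series, $\partial_\tau u=u\,\partial_xu$. This is (4.9).

Finally, let $x,\tau,w\ge0$ satisfy $x+\tau P(w)\le w$, and set $\lambda=1$. If $u^{[N]}\le P(w)$, then
$$u^{[N+1]}\le P\big(x+\tau P(w)\big)\le P(w).$$
Hence $\sum_{p\le N}u_p(\tau,x)\le u^{[N]}\le P(w)$ for every $N$. $\square$
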